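\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\wG}{\widetilde\Gamma}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Sharp uncertainty inequalities on homogeneous spaces]{Sharp uncertainty inequalities on homogeneous spaces via isoperimetry and product set estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Heisenberg's inequality holds with the sharp constant of the real line on every non-compact sub-Riemannian homogeneous space of a unimodular Lie group with compact isotropy, for every weight whose sublevel sets have no more volume than balls. We also remove the growth in $p$ and the unimodularity assumption from the $L^p$ inequalities of Dall'Ara and Trevisan. The line is extremal in several further cases, but not for all exponents.
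\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the best constant in an uncertainty inequality that holds uniformly over homogeneous spaces. The model is Heisenberg's inequality
\begin{equation}\label{line}
\nor{f}_{L^2(\R)}^2\le 2\nor{f'}_{L^2(\R)}\nor{tf}_{L^2(\R)},
\end{equation}
in which Gaussians give equality. See \cite{FS} for its history and its many variants.

We first describe the results informally; the precise statements are Theorems \ref{main}, \ref{general} and \ref{compare} in Section \ref{setting}. Let $M$ be a non-compact homogeneous space of a unimodular Lie group, with compact isotropy. Suppose it carries an invariant measure $\mu$ and an invariant sub-Riemannian structure, and let $\Gamma(r)$ be the volume of a ball of radius $r$. Dall'Ara and Trevisan \cite{DT} proved that, if $\mu(w\le r)\le\Gamma(r)$ for all $r$, then
\begin{equation}\label{DT}
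\nor{f}_p\le Cp^{\frac{\alpha}{\alpha+1}}\nor{\nabla f}_p^{\frac{\alpha}{\alpha+1}}\nor{w^\alpha f}_p^{\frac1{\alpha+1}}\qquad(1\le p<\infty,\ \alpha>0),
\end{equation}
with a non-optimal absolute constant $C$. Our main result is the optimal form of the classical case $p=2$, $\alpha=1$: for all these spaces and weights,
\[
\nor{f}_2^2\le2\nor{\nabla f}_2\nor{wf}_2 .
\]
Thus no space and no weight is worse than the line with the weight $|t|$. For general exponents we replace $Cp^{\alpha/(\alpha+1)}$ by an absolute constant, include $p=\infty$, and allow non-unimodular groups.

It is natural to guess that the line is the worst case for every $p$ and $\alpha$. We prove this when $w$ is the distance from a point, and we disprove it for general weights.

\subsection{Examples} The sharp inequality applies to the following spaces, among others.
\begin{enumerate}[(i)]
\item Non-compact Riemannian symmetric spaces.
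\item Non-compact connected unimodular Lie groups with a bracket generating system of left invariant vector fields.
\item In particular, $\R\times K$, where $K$ is a compact connected Lie group and the structure need not be a product. Here the constant $2$ cannot be lowered, and most of our work concerns such spaces.
\end{enumerate}
The $L^p$ bound also covers compact spaces and groups such as $ax+b$.

\subsection{Comments on the method}
The averaging proof of the weak isoperimetric inequality can be arranged so that it is exact on the line. Where $\Gamma$ grows at least quadratically, it then gives what we need. By the Brunn--Minkowski inequality of Jing, Tran and Zhang \cite{JTZ}, this settles every group that is not an extension of $\R$ by a compact group. For the remaining groups we distinguish cases according to the spectral gap of the functions with zero mean on the compact fibres. If the gap is large, the problem becomes one-dimensional. If it is small, balls do not fill the fibres, and Kemperman's inequality \cite{K} gives quadratic growth up to a definite radius. Beyond that radius we use a second isoperimetric inequality, which loses only a factor $28/27$.

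\subsection{Comparison with earlier work}
The closest results are those of \cite{DT} and their extension by Mart\'in and Milman \cite{MM} to metric measure spaces with concave isoperimetric profile. Neither paper identifies the optimal constant. General $L^2$ inequalities were obtained earlier by spectral methods in \cite{CRS,Ma} and from Poincar\'e and Nash inequalities in \cite{OST}. For $L^p$ inequalities on stratified groups see \cite{CCR}. The sharp results that we know of use dilations or curvature bounds and concern radial weights; see for instance \cite{Kr,LX,ORS}.

The averaging argument is due to Coulhon and Saloff-Coste \cite{CS}; see also \cite[6.43]{G}. Our version \eqref{iso1} is a continuous relative of the inequality of Pittet and Stankov \cite{PS}, which takes into account the mean length of the elements of a ball. Integrating one-dimensional inequalities along geodesics, as we do for the distance weight, is familiar from applications of Santal\'o's formula; see \cite{PRS}. Our counterexample is modelled on the bifurcation of extremal domains from a strip \cite{SS}.

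\subsection{Plan of the paper}
Section \ref{setting} contains the statements. Sections \ref{reduction}--\ref{large} prove the sharp $L^2$ inequality and Section \ref{Lp} treats the other exponents. Section \ref{constants} gives the counterexample and lists what is left open. The isoperimetric inequalities are proved in the Appendix. Throughout, functions are real valued, $t_+=\max\{t,0\}$, and $0\cdot\infty=0$.

\section{The setting}\label{setting}

Let $M$ be a connected manifold with a sub-Riemannian structure, that is, a bracket generating sub-bundle of $TM$ with a smooth fibre metric. We write $d$ for the Carnot--Carath\'eodory distance, $d_0\in(0,\infty]$ for the diameter, and $\nabla$ for the horizontal gradient.

\subsection{Standing assumptions and statement of the results}
We always assume that:
\begin{enumerate}[(i)]
\item a connected Lie group $G$ acts smoothly and transitively on $M$;
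\item the isotropy subgroups are compact;
\item the action preserves the sub-Riemannian structure.
\end{enumerate}
These are the assumptions of \cite{DT} without unimodularity.

Fix $o\in M$ and a left Haar measure $\nu$ on $G$, also written $dx$. Let $\mu$ be its image under $x\mapsto x\cdot o$. We regard functions on $M$ as functions on $G$ through this map. Put
\[
|x|=d(o,x\cdot o),\qquad B_r=\{x\in G:|x|<r\},\qquad\Gamma(r)=\nu(B_r).
\]
A Borel function $w:M\to[0,\infty]$ is \emph{admissible} if $\mu(w\le r)\le\Gamma(r)$ for all $r\ge0$. The basic example is $d(o,\cdot)$.

\begin{thm}\label{main}
Let $M$ be non-compact, $G$ unimodular and $w$ admissible. Then
\begin{equation}\label{sharp}
\nor{f}_2^2\le2\nor{\nabla f}_2\nor{wf}_2\qquad\forall f\in C_c^\infty(M).
\end{equation}
\end{thm}

For $1\le p\le\infty$ and $\alpha>0$, let $C_{M,w}(p,\alpha)$ be the least $C$ such that
\[
\nor{f}_p\le C\nor{\nabla f}_p^{\frac\alpha{\alpha+1}}\nor{w^\alpha f}_p^{\frac1{\alpha+1}}
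\]
for all $f\in C_c^\infty(M)$, with $\int f\,d\mu=0$ if $M$ is compact. Let $C_\R(p,\alpha)$ be this constant for $M=\R$ and $w(t)=|t|$. Put $K_\alpha=(\alpha+1)\alpha^{-\alpha/(\alpha+1)}$, and note that $K_\alpha\le2$.

\begin{thm}\label{general}
For every admissible $w$, every $p\in[1,\infty]$ and every $\alpha>0$,
\[
C_{M,w}(p,\alpha)\le8K_\alpha\le16 .
\]
If $M$ is non-compact and $G$ is unimodular, the factor $8$ can be replaced by $(1+1/p)(1+p)^{1/p}$, read as $1$ for $p=\infty$.
\end{thm}

\begin{thm}\label{compare}
Let $M$ be non-compact, $G$ unimodular and $w$ admissible. Then $C_{M,w}(p,\alpha)\le C_\R(p,\alpha)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $p=\infty$, where $C_\R(\infty,\alpha)=K_\alpha$;
\item $p=1$ and $\alpha\le1$, where $C_\R(1,\alpha)=(\alpha+1)^{1/(\alpha+1)}$;
\item $w=d(o,\cdot)$, with $p$ and $\alpha$ arbitrary.
\end{enumerate}
However, there are such $M$ and $w$ for which $C_{M,w}(2,\alpha)>C_\R(2,\alpha)$ for all large $\alpha$.
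\end{thm}

Two remarks are in order.
\begin{enumerate}[(i)]
\item By \eqref{line}, the constant in Theorem \ref{main} is optimal. In particular, the supremum over non-compact smooth spaces of the constants $D_M$ of \cite[Section 9]{DT} is $2$.
\item The sublevel sets of an admissible weight may have any shape. This is why Theorem \ref{main} is much harder than Theorem \ref{compare}(c).
\end{enumerate}

\subsection{Structure of the proof and basic tools}
Theorem \ref{main} is reduced to two additive estimates, Lemmas \ref{smallgap} and \ref{largegap}. The first is isoperimetric and the second is spectral. Theorems \ref{general} and \ref{compare} do not depend on them.

We take the following facts from \cite[Sections 4 and 6]{DT}; their proofs do not use unimodularity. Balls are precompact, any two points are joined by a minimizing geodesic, and
\begin{equation}\label{double}
\Gamma(2r)\ge2\Gamma(r)\qquad\text{if }4r\le d_0 .
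\end{equation}
Subdividing a geodesic, we can write any $x\in G$ as $x_1\cdots x_n$ with $|x_i|=|x|/n$.

Let $\Delta$ be the modular function, with the convention that $\tau_xf(y)=\Delta(x)^{1/p}f(yx)$ is an isometric representation of $G$ on $L^p(G)$. Then
\begin{equation}\label{translate}
\nor{\tau_xf-f}_p\le c_G|x|\nor{\nabla f}_p\qquad\forall f\in C_c^\infty(M),
\end{equation}
with $c_G=1$ if $G$ is unimodular and $c_G=2$ otherwise. Indeed, integrating $|\nabla f|$ along the translates of a geodesic from $o$ to $x\cdot o$ gives
\[
\nor{f(\cdot\,x)-f}_p\le|x|\sup_{|z|\le|x|}\Delta(z)^{-1/p}\nor{\nabla f}_p,
\]
which is the well-known unimodular case. In general,
\[
\nor{\tau_xf-f(\cdot\,x)}_p=\big|\nor f_p-\nor{f(\cdot\,x)}_p\big|\le\nor{f(\cdot\,x)-f}_p .
\]
Since $\Delta=1$ on the isotropy group of $o$, we get $\nor{\tau_xf-f}_p\le(2+o(1))|x|\nor{\nabla f}_p$ as $|x|\to0$. Subdivision now gives \eqref{translate}.

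The \emph{perimeter} $P(E)$ of $E\subseteq M$ is the infimum of $\liminf\nor{\nabla f_j}_1$ over sequences $f_j\in C_c^\infty(M)$ converging to $1_E$ in $L^1$. For unimodular $G$ we use the coarea formula
\begin{equation}\label{coarea}
\int_M\psi(|f|)\,|\nabla f|\,d\mu=\int_0^\infty\psi(\lambda)P(\{|f|>\lambda\})\,d\lambda
\end{equation}
for $f\in C_c^\infty(M)$ and Borel $\psi\ge0$. The case $\psi=1$ is in \cite[Section 4]{DT}. The general case follows by composing $f$ with smooth odd increasing functions.

\section{Reduction of the $L^2$ inequality to two additive estimates}\label{reduction}

In Sections \ref{reduction}--\ref{large}, $M$ is non-compact, $G$ is unimodular and $w$ is admissible.

We call $M$ \emph{cylindrical} if there is a continuous homomorphism $\chi$ of $G$ onto $\R$ with compact kernel $N$. In this case $N$ is connected, because $\R$ is simply connected. The function $\chi$ descends to $M$, and $|\nabla\chi|$ is a non-zero constant by invariance. We normalize it to be $1$. Then $|x|\ge|t|$ on the fibre $G_t=\chi^{-1}(t)$, and the integral curve of $\nabla\chi$ through $o$ provides elements
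\[
z_t\in G_t\quad\text{with}\quad|z_t|=|t| .
\]
Let $\nu_t$ be the probability on $G_t$ obtained by translating the Haar measure of $N$, on either side. We normalize $\nu=\int\nu_t\,dt$, which affects neither admissibility nor \eqref{sharp}. The function $\beta(r,t)=\nu_t(B_r)$ is even in $t$, and
\begin{equation}\label{slices}
\Gamma(r)=\int_{-r}^r\beta(r,t)\,dt\le2r .
\end{equation}
Since $|x|-|\chi(x)|$ is bounded, wide Gaussians in $\chi$ show that the constant in \eqref{sharp} is optimal on every cylindrical space, for $w=d(o,\cdot)$.

The \emph{gap} $\kappa$ of a cylindrical space is the infimum of $\nor{\nabla u}_2$ over the $u\in C_c^\infty(M)$ with $\nor u_2=1$ and zero mean on every fibre. If there is no such $u$, we set $\kappa=\infty$. When $\kappa<\infty$,
\begin{equation}\label{cos}
\int_{G_t}\cos\big(\min\{\kappa|x|,\pi\}\big)\,d\nu_t(x)\le0\qquad\forall t\in\R .
\end{equation}
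To see this, take $u$ as in the definition. By \eqref{translate} and subdivision, the angle between $u$ and $\tau_xu$ in $L^2(G)$ is at most $|x|\nor{\nabla u}_2$. On the other hand, $\int\langle u,\tau_xu\rangle\,d\nu_t(x)=0$. Letting $\nor{\nabla u}_2\to\kappa$ gives \eqref{cos}.

\begin{lem}\label{smallgap}
If $M$ is not cylindrical, or if it is cylindrical with $\kappa\le1$, then
\begin{equation}\label{additive}
\nor f_2^2\le\nor{\nabla f}_2^2+\nor{wf}_2^2\qquad\forall f\in C_c^\infty(M).
\end{equation}
\end{lem}

\begin{lem}\label{largegap}
Let $M$ be cylindrical.
\begin{enumerate}[(i)]
\item If $\kappa^2\ge5$, then \eqref{additive} holds.
\item If $\kappa=1$ and $(b,c)$ is either $(4,\frac32)$ or $(\frac{15}2,\frac{17}4)$, then
\[
(b-c)\nor f_2^2\le b\nor{\nabla f}_2^2+\nor{wf}_2^2\qquad\forall f\in C_c^\infty(M).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof that Lemmas \ref{smallgap} and \ref{largegap} imply Theorem \ref{main}]
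Multiplying $d$ and $w$ by $\lambda>0$ preserves admissibility and \eqref{sharp}, and divides $|\nabla f|$ and $\kappa$ by $\lambda$. So we may assume that $\nor f_2=1$ and $\nor{\nabla f}_2^2=1/2$. Then \eqref{additive} is equivalent to \eqref{sharp}, and only the cylindrical case with $1<\kappa^2<5$ remains.

In that case we rescale again so that $\kappa=1$. Now $\xi=\nor{\nabla f}_2^2$ lies in $(\frac1{10},\frac12)$, and Lemma \ref{largegap}(ii) gives
\[
\xi\nor{wf}_2^2-\tfrac14\ge\max\Big\{4\big(\xi-\tfrac18\big)\big(\tfrac12-\xi\big),\ \tfrac{15}2\big(\xi-\tfrac1{10}\big)\big(\tfrac13-\xi\big)\Big\}\ge0 .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{smallgap} via weak isoperimetric inequalities}\label{small}

Define
\[
a(r)=\frac{\Gamma(r)}r,\qquad\wG(r)=\frac1{2r}\int_0^{2r}\Gamma(t)\,dt .
\]
The next two statements are proved in the Appendix.

\begin{lem}\label{monotone}
The function $a$ is non-decreasing.
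\end{lem}

\begin{thm}[Weak isoperimetric inequalities]\label{iso}
Let $E\subseteq M$ have finite positive measure and finite perimeter. Then $P(E)>0$, and $\rho_E=\mu(E)/P(E)$ satisfies
\begin{equation}\label{iso1}
\wG(\rho_E)\le\mu(E).
\end{equation}
If $M$ is cylindrical, then also
\begin{equation}\label{iso2}
\Gamma(\rho_E)\le\tfrac{28}{27}\mu(E).
\end{equation}
\end{thm}

Put $\Lambda(t)=\max\{\wG(t),\Gamma(27t/28)\}$ if $M$ is cylindrical, and $\Lambda=\wG$ otherwise. The functions $\Gamma$ and $\Lambda$ increase strictly from $0$ to $\infty$. Hence their generalized inverses
\[
r(v)=\sup\{t:\Gamma(t)\le v\},\qquad\rho(v)=\sup\{t:\Lambda(t)\le v\}
\]
are continuous and non-decreasing from $0$ to $\infty$. Theorem \ref{iso} and Lemma \ref{monotone} give $\Lambda(\rho_E)\le\mu(E)$, so that
\begin{equation}\label{profile}
\mu(E)\le\rho(\mu(E))\,P(E).
\end{equation}
In the cylindrical case we also have $\rho\le\frac{28}{27}r$. By Fubini's theorem, for every $R>0$,
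\begin{equation}\label{legendre}
\int_0^vr(s)^2ds=\int_0^\infty2t\,(v-\Gamma(t))_+dt\ge vR^2-\int_0^R2t\,\Gamma(t)\,dt,
\end{equation}
with equality for $R=r(v)$. The same holds for $\rho$ and $\Lambda$.

\subsection{A criterion}
We claim that \eqref{additive} holds as soon as some Borel function $\theta:(0,\infty)\to[0,1]$ satisfies
\begin{equation}\label{criterion}
\int_0^v(r^2-\theta^2\rho^2)\,ds\ge(1-\theta(v))\,v\qquad\forall v>0 .
\end{equation}

Let $E_\lambda=\{f^2>\lambda\}$, $v_\lambda=\mu(E_\lambda)$ and $Y=\theta\rho$, with $Y(0)=0$. Put $\eta(m)=Y(v_{f(m)^2})$ where $\nabla(f^2)(m)\ne0$, and $\eta(m)=0$ elsewhere. On a level set of $f^2$ of positive measure, $\eta=0$ almost everywhere. Off these level sets, the map $m\mapsto v_{f(m)^2}$ sends $\mu$ to a measure bounded by Lebesgue measure. This gives the first of the inequalities
\[
\int_{E_\lambda}\eta^2d\mu\le\int_0^{v_\lambda}Y^2ds,\qquad\int_{E_\lambda}w^2d\mu\ge\int_0^{v_\lambda}r^2ds .
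\]
The second follows from admissibility and the identity in \eqref{legendre}. Now $|\nabla f|^2\ge\eta|\nabla(f^2)|-\eta^2f^2$. By \eqref{coarea} and \eqref{profile},
\[
\nor{\nabla f}_2^2+\nor{wf}_2^2\ge\int_0^{\max f^2}\Big(\theta(v_\lambda)v_\lambda+\int_0^{v_\lambda}(r^2-Y^2)\,ds\Big)d\lambda .
\]
By \eqref{criterion}, the right-hand side is at least $\int v_\lambda\,d\lambda=\nor f_2^2$, as claimed.

\subsection{Volume growth}
We use two inequalities for product sets. The first is \cite[Theorem 1.1]{JTZ}. Let $n$ be the codimension in $G$ of a maximal compact subgroup $K$, and let $h$ be the rank of the centre of $G$ modulo its radical. Then compact sets $A,A'$ of positive measure in the unimodular group $G$ satisfy
\[
\nu(AA')^{1/(n-h)}\ge\nu(A)^{1/(n-h)}+\nu(A')^{1/(n-h)} .
\]
The same paper shows that $h\le n/3$.

Here $n\ge1$, as $G$ is non-compact. If $n=1$, then $G/K$ is homeomorphic to $\R$, on which the compact connected group $K$ must act trivially. So $K$ is normal and $M$ is cylindrical. If $n\ge2$, then $n-h\ge2$. Since $B_tB_t\subseteq B_{2t}$, we conclude that
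\begin{equation}\label{growth1}
a(2t)\ge2a(t)\qquad\text{if $M$ is not cylindrical.}
\end{equation}

The second inequality is Kemperman's \cite{K}. In a compact connected group with Haar probability $\nu_0$, non-empty open sets satisfy $\nu_0(AA')\ge\min\{1,\nu_0(A)+\nu_0(A')\}$. Let $M$ be cylindrical with $\kappa\le1$. For $|\lambda|<1$, the set $B_t\cap G_{\lambda t}$ contains $z_{\lambda t}$. Translating into $N$, we obtain
\[
\beta(t+s,\lambda(t+s))\ge\min\{1,\beta(t,\lambda t)+\beta(s,\lambda s)\}.
\]
If $t+s\le\pi/2$, the left-hand side is less than $1$, by \eqref{cos}. Since $a(t)=\int_{-1}^1\beta(t,\lambda t)\,d\lambda$, it follows that
\begin{equation}\label{growth2}
a(t+s)\ge a(t)+a(s)\qquad\text{if $\kappa\le1$ and $t+s\le\pi/2$.}
\end{equation}

\subsection{Verification of the criterion}
Fix $v>0$ and let $R=\rho(v)$. As $a$ is non-decreasing and left continuous, there is a positive measure $m$ on $[0,\infty)$ with $m[0,\ell)=a(R\ell)$ for all $\ell>0$. For $1\le\omega<2$, Fubini's theorem gives
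\[
\int_0^R2t\,\wG(t)\,dt-\int_0^{\omega R}2t\,\Gamma(t)\,dt=R^3\int_{[0,2]}T\,dm,
\]
where
\[
T(\ell)=\tfrac16(2-\ell)^2(1+\ell)-\tfrac23(\omega^3-\ell^3)_+ .
\]
Apply \eqref{legendre} to $r$ with radius $\omega R$, and its equality case to $\rho$. Since $\Lambda\ge\wG$,
\begin{equation}\label{gain}
\int_{[0,2]}T\,dm\ge0\quad\Longrightarrow\quad\int_0^v(r^2-\rho^2)\,ds\ge(\omega^2-1)R^2v .
\end{equation}
On $[0,\omega]$ we have $T(\ell)=\frac16\ell^2(5\ell-3)-\frac23(\omega^3-1)$. Thus $T$ decreases on $[0,\frac25]$, is increasing and convex on $[\frac25,\omega]$, and decreases to $0$ on $[\omega,2]$.

\emph{Suppose that $M$ is not cylindrical}, and take $\omega=1$. Then $T\ge-\frac2{75}$ everywhere, $T\ge0$ on $[\frac35,2]$, and $T\ge\frac4{75}$ on $[\frac45,\frac85]$. By \eqref{growth1}, $m[\frac45,\frac85)\ge m[0,\frac45)$. Hence $\int T\,dm\ge0$, and \eqref{gain} gives \eqref{criterion} with $\theta=1$.

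\emph{Suppose that $M$ is cylindrical with $\kappa\le1$}, and let first $R\le\pi/3$. Take $\omega^3=283/256$, so that $\omega^2>1.069$ and
\[
T(\tfrac25)=-\tfrac2{75}-\tfrac9{128}>-\tfrac1{10},\qquad T(\tfrac34)=0,\qquad T(1)>T(\tfrac32)=\tfrac5{48}>\tfrac1{10}.
\]
For $0<y<\frac1{10}$, let $\ell_y\in(\frac34,1)$ solve $T(\ell_y)=y$. By convexity, $T(\frac32-\ell_y)\ge-y$. Since $3R/2\le\pi/2$, \eqref{growth2} gives
\[
m\{T\ge y\}\ge m[\ell_y,\tfrac32)\ge m[0,\tfrac32-\ell_y)\ge m\{T<-y\}.
\]
Integration in $y$ yields $\int T\,dm\ge0$.

Choose $v_1$ with $\rho(v_1)=\pi/3$. Let $\theta=1$ on $(0,v_1]$ and $\theta=\frac{37}{40}$ on $(v_1,\infty)$. By \eqref{gain}, the criterion holds for $v\le v_1$, and
\[
\int_0^{v_1}(r^2-\rho^2)\,ds\ge0.069\,\frac{\pi^2}9\,v_1>\frac3{40}v_1 .
\]
On $(v_1,\infty)$ we have
\[
r^2-\theta^2\rho^2\ge\frac{\pi^2}9\Big(\big(\tfrac{27}{28}\big)^2-\big(\tfrac{37}{40}\big)^2\Big)>\frac3{40}.
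\]
So \eqref{criterion} holds for $v>v_1$ too, and Lemma \ref{smallgap} is proved.

\section{Proof of Lemma \ref{largegap} via one-dimensional inequalities}\label{large}

We may assume $\nor{wf}_2<\infty$. Let $\phi(t)=\int f\,d\nu_t$ and write $f=\phi\circ\chi+u$. Left translations by $N$ fix $\phi\circ\chi$ and average $u$ to zero. The two terms are therefore orthogonal, both in $L^2$ and for the Dirichlet form.

Given $W:M\to(0,\infty]$, put $U(t)=\int W^{-1}d\nu_t$. By the Cauchy--Schwarz inequality, $\phi^2/U\le\int Wf^2d\nu_t$. Hence, for every finite $k\in(0,\kappa]$,
\begin{equation}\label{oneD}
\nor{\nabla f}_2^2+\int_MWf^2d\mu-k^2\nor f_2^2\ge\int_\R\Big(\phi'^2+\frac{\phi^2}U-k^2\phi^2\Big)dt .
\end{equation}
We bound the right-hand side by means of the classical inequality
\begin{equation}\label{riccati}
\int\phi'^2\,dt\ge\int(X'-X^2)\phi^2\,dt,
\end{equation}
which holds for locally Lipschitz $X$ because $\int(\phi'+X\phi)^2\ge0$.

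\subsection{Proof of (i)}
Take $k^2=5$ and $W=w^2+4$, and put $\sigma(t)=t^2+4$. By \eqref{slices}, $\mu(w\le r)\le2r$. The layer cake formula then gives $\int_AU\le\int_{-t}^t\sigma^{-1}$ for every $A\subseteq\R$ of measure $2t$.

By the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities, replacing $|\phi|$ and $U$ by their symmetric decreasing rearrangements does not increase the right-hand side of \eqref{oneD}. After this replacement,
\[
Z(t)=\sigma(t)^2\int_0^t\Big(\frac1\sigma-U\Big)ds\ge0\qquad(t\ge0).
\]
Let $X$ be the odd function equal to $(t-Z)_+$ for $t\ge0$. By \eqref{riccati}, it suffices to show that $X'-X^2+1/U\ge5$ for almost every $t>0$.

Where $Z<t$, we use $\sigma^2U+1/U\ge2\sigma$ and $\sigma\ge4$ to get
\begin{align*}
X'-X^2+\frac1U&=1-\frac{4tZ}\sigma-\sigma+\sigma^2U+\frac1U-(t-Z)^2\\
&\ge5+Z\Big(2t-\frac{4t}\sigma-Z\Big)\ge5 .
\end{align*}
Where $Z\ge t$, we have $X=X'=0$ almost everywhere, and
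\[
tU(t)\le\int_0^tU\,ds\le\int_0^t\frac{ds}{\sigma}-\frac t{\sigma(t)^2}\le\frac t5 .
\]
The last inequality holds because the difference of its two sides vanishes at $0$ and has derivative $(t^6+7t^4-7t^2+4)/(5\sigma^3)>0$. This proves (i).

\subsection{Proof of (ii)}
Take $k=1$ and $W=(w^2+c)/b$. For $|s|\le1$ let $q(s)=2-\sqrt{2(1-s^2)}$. Then $2q-q^2/2=1+s^2$, and
\[
\int_0^1\frac{ds}{q^2}=\int_0^1\Big(\frac{2+\sqrt{2(1-s^2)}}{(1+s^2)^2}-\frac1{2(1+s^2)}\Big)ds=\frac{3\pi}8+\frac12>1.678 .
\]
We claim that
\begin{equation}\label{mass}
\int_\R\big(U-\tfrac12\big)_+dt\le\int_{-1}^1\frac{ds}{q^2}.
\end{equation}
Granting this, put $V=\max\{U,\frac12\}$ and define the Lipschitz function $X:\R\to[-1,1]$ by $\int_{-1}^{X(t)}q^{-2}=\int_{-\infty}^t(V-\frac12)$. Then
\[
X'+\frac1U\ge q(X)^2\Big(V-\frac12\Big)+\frac1V\ge2q(X)-\frac{q(X)^2}2=1+X^2,
\]
and (ii) follows from \eqref{oneD} and \eqref{riccati}.

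To prove \eqref{mass}, consider the convex non-increasing function $\Phi(y)=\big(\frac b{y+c}-\frac12\big)_+$. By Jensen's inequality and admissibility,
\[
\int_\R\big(U-\tfrac12\big)_+dt\le\int_M\Phi(w^2)\,d\mu\le\int_\R\int_{G_t}\Phi(|x|^2)\,d\nu_t\,dt .
\]
The inner integral is at most $\Phi(t^2)$, and for $t^2\le2$ we can do better. On $G_t$, the function $\min\{|x|^2,4\}$ takes values in $[t^2,4]$. Its mean is at least $2$, by \eqref{cos} and the inequality $\cos(\min\{s,\pi\})\ge1-\frac12\min\{s^2,4\}$. We bound $\Phi$ by its chord over $[t^2,4]$. Since $2b-c>4$, this gives
\[
\int_{G_t}\Phi(|x|^2)\,d\nu_t\le\Phi(t^2)-\frac{b\,(2-t^2)_+}{(t^2+c)(4+c)} .
\]
Integrating in $t$, we find that the left-hand side of \eqref{mass} is at most $2J(b,c)$, where
\[
J(b,c)=\Big[\frac b{\sqrt c}\arctan\sqrt{\frac{2b-c}c}-\frac{\sqrt{2b-c}}2\Big]-\frac b{c+4}\Big[\frac{c+2}{\sqrt c}\arctan\sqrt{\frac2c}-\sqrt2\Big].
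\]
Evaluation of the two terms gives
\[
J(4,\tfrac32)<2.393-0.752,\qquad J(\tfrac{15}2,\tfrac{17}4)<2.034-0.371 .
\]
Both bounds are less than $1.678$. This proves \eqref{mass} and completes the proof of Theorem \ref{main}.

\section{The $L^p$ inequalities}\label{Lp}

\subsection{Proof of Theorem \ref{general}}
Here $M$ may be compact and $G$ need not be unimodular. For $x,y\in G$ and $r>0$,
\[
1_{\{w(yx)>r\}}|f(y)|\le r^{-\alpha}\tau_x(w^\alpha|f|)(y)+|\tau_xf-f|(y).
\]
For fixed $y$, the set of $x$ with $w(yx)\le r$ has measure at most $\Gamma(r)$, by left invariance. Let $R$ satisfy $\Gamma(R)>\Gamma(r)$. We take $L^p$ norms over $(y,x)\in G\times B_R$, with normalized measure on $B_R$, and use \eqref{translate}:
\begin{equation}\label{move}
\Big(1-\frac{\Gamma(r)}{\Gamma(R)}\Big)^{1/p}\nor f_p\le r^{-\alpha}\nor{w^\alpha f}_p+c_GR\nor{\nabla f}_p .
\end{equation}
If $4r\le d_0$, we choose $R=2r$ and obtain from \eqref{double} that
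\[
\nor f_p\le8\big(r^{-\alpha}\nor{w^\alpha f}_p+r\nor{\nabla f}_p\big).
\]
If $4r>d_0$, then $G$ is compact and $f$ has zero mean. Averaging \eqref{translate} over $G$ gives $\nor f_p\le d_0\nor{\nabla f}_p$, so the same bound holds. The first assertion follows, because
\[
\inf_{r>0}\,(Ar+A'r^{-\alpha})=K_\alpha A^{\frac\alpha{\alpha+1}}A'^{\frac1{\alpha+1}} .
\]
In the non-compact unimodular case, Lemma \ref{monotone} gives $\Gamma(r)/\Gamma(R)\le r/R$. We take $R=(1+1/p)r$ in \eqref{move}, or let $R\downarrow r$ if $p=\infty$, and the second assertion follows.

\subsection{Proof of Theorem \ref{compare}(a)--(c)}
For (a), Theorem \ref{general} gives the bound $K_\alpha$. On $\R$ it is attained by the Lipschitz function $(1-|t|)_+$.

For (b), let $E$ be as in Theorem \ref{iso}, with $v=\mu(E)$ and $\rho=\rho_E$. Since $a$ is non-decreasing and $\alpha\le1$, its mean with respect to $t^\alpha dt$ on $[0,\rho]$ is at most its mean with respect to $t\,dt$ on $[0,2\rho]$. The latter equals $\wG(\rho)/\rho\le v/\rho$. Therefore
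\[
\int_Ew^\alpha d\mu\ge\int_0^\rho\alpha t^{\alpha-1}\big(v-ta(t)\big)\,dt\ge\frac{v\rho^\alpha}{\alpha+1},
\]
that is,
\[
\mu(E)\le(\alpha+1)^{\frac1{\alpha+1}}P(E)^{\frac\alpha{\alpha+1}}\Big(\int_Ew^\alpha d\mu\Big)^{\frac1{\alpha+1}} .
\]
We integrate over the sets $E=\{|f|>\lambda\}$ and apply H\"older's inequality and \eqref{coarea}. On $\R$, approximations of $1_{[-1,1]}$ show that the constant is optimal.

For (c), we may assume $p<\infty$. Let $f$ be supported in the ball $B$ of centre $o$ and radius $D$. Let $\gamma:[-2D,L+2D]\to M$ be a unit speed minimizing geodesic, and let $A$ be the set of $z\in G$ such that $z\cdot\gamma([0,L])$ meets $B$. For $z\in A$, the Lipschitz function $\phi_z(t)=f(z\cdot\gamma(t))$ vanishes at both endpoints. Moreover, $h_z(t)=d(o,z\cdot\gamma(t))$ satisfies $h_z(t)+h_z(s)\ge|t-s|$, so $\{h_z\le r\}$ has length at most $2r$. By symmetric rearrangement,
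\[
\int|\phi_z|^p\le C_\R(p,\alpha)^p\Big(\int|\phi_z'|^p\Big)^{\frac\alpha{\alpha+1}}\Big(\int h_z^{\alpha p}|\phi_z|^p\Big)^{\frac1{\alpha+1}} .
\]
By unimodularity, $z\mapsto z\cdot\gamma(t)$ sends $\nu$ to $\mu$ for every $t$. Integrating over $A$ and applying H\"older's inequality, we get
\[
L\nor f_p^p\le(L+4D)\,C_\R(p,\alpha)^p\nor{\nabla f}_p^{\frac{p\alpha}{\alpha+1}}\nor{w^\alpha f}_p^{\frac p{\alpha+1}} .
\]
It remains to let $L\to\infty$.

\section{Limits of the comparison with the line}\label{constants}

We now prove the last assertion of Theorem \ref{compare}. By scaling, $C_\R(2,\alpha)^2=K_\alpha/\lambda_\alpha$, where $\lambda_\alpha$ is the lowest eigenvalue of $-\partial_t^2+|t|^{2\alpha}$. As $\alpha\to\infty$, $\lambda_\alpha$ tends to the Dirichlet eigenvalue $\pi^2/4$ of $[-1,1]$. Hence $C_\R(2,\alpha)\to2/\pi$.

It is therefore enough to find $M$, $r$ and a compactly supported Lipschitz function $f$ with
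\begin{equation}\label{FK}
\mu(\operatorname{supp}f)<\Gamma(r),\qquad r\nor{\nabla f}_2<\frac\pi2\nor f_2 .
\end{equation}
Indeed, after mollifying $f$, the weight equal to $r$ on $\operatorname{supp}f$ and to $\infty$ elsewhere is admissible. For it, $C_{M,w}(2,\alpha)\ge(\nor f_2/(r\nor{\nabla f}_2))^{\alpha/(\alpha+1)}$.

\subsection{A test function}
Let $\E$ denote integration in a standard Gaussian variable $x$. We construct a Lipschitz function $F(t,x)\ge0$, supported in a strip $|t|\le\pi$, such that
\begin{equation}\label{gauss}
\E\,|\{t:F(t,x)>0\}|=\pi,\qquad Q(F):=\E\int(F_t^2+F_x^2-F^2)\,dt<0 .
\end{equation}
Fix an even $\psi\in C_c^\infty(\R)$ with $\E\psi=0$ and $\E[x^2\psi]=-1$. For small $\eps>0$, let $\zeta(x)$ be $\eps x$ truncated at $\pm\frac12$. Put $h=\frac\pi2+\arcsin\zeta$, $\lambda=1+\delta\psi$ and
\[
F_\delta(t,x)=\big(\cos(t/\lambda)+\zeta\big)1_{\{|t|<\lambda h\}} .
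\]
Since $h-\frac\pi2$ is odd, $\E[2\lambda h]=\pi$. Substituting $t=\lambda s$,
\[
Q(F_\delta)=\E\int_{-h}^h\Big(\frac{\sin^2s}\lambda+\lambda\Big(\zeta'+\frac{\lambda'}\lambda s\sin s\Big)^2-\lambda(\cos s+\zeta)^2\Big)ds .
\]
At $\delta=0$, parity and the Gaussian tail bound give
\[
Q(F_0)=\E\big[2h(\zeta'^2-\zeta^2)-2\zeta\sin h\big]=\pi\E[\zeta'^2-\zeta^2]=O(\eps^6).
\]
On the support of $\psi$ we have $\zeta=\eps x$. So the $\delta$-derivative of $Q(F_\delta)$ at $0$ is
\[
\E\big[-\psi\big(2h(1+\zeta^2-\eps^2)+4\zeta\sin h\big)+4\eps\psi'(\sin h+h\zeta)\big].
\]
There $(\sin h+h\zeta)'=\eps h$, and Gaussian integration by parts turns this into
\[
-2\E\big[h\psi(1+\eps^2-\eps^2x^2)\big]=-\pi\eps^2 .
\]
The second $\delta$-derivative is bounded uniformly for small $\eps$ and $\delta$. With $\delta=\eps^3$ we get $Q(F_\delta)=-\pi\eps^5+O(\eps^6)<0$, which proves \eqref{gauss}.

\subsection{The space}
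Let $M=G=\R\times SO(n+1)$, $n\ge3$, with Lebesgue measure times Haar probability. Let $e_0,\dots,e_n$ be the standard basis, $SO(n)$ the stabilizer of $e_0$, and $A$ the unit speed infinitesimal rotation from $e_0$ towards $e_1$. As horizontal bundle take the left invariant span of $\partial_t+A$ and $\mathfrak{so}(n)$, which is bracket generating. Declare $\partial_t+A$ to be a unit vector orthogonal to $\mathfrak{so}(n)$. Choose the metric on $\mathfrak{so}(n)$ so small that $SO(n)$ has diameter at most $1/n$.

The flow of $\pm(\partial_t+A)$ changes $t$ at rate $\pm1$ and moves $ke_0$ at unit speed along a great circle. The direction of this motion can be reset at cost $1/n$. Two such segments and three resets give
\[
|(t,k)|\le\max\{|t|,d_{S^n}(e_0,ke_0)\}+3/n .
\]
The spherical distance from $e_0$ tends to $\pi/2$ in probability. Hence $\liminf_n\Gamma(r)\ge2r>\pi$ for every fixed $r>\pi/2$.

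Put $x=\sqrt n\langle ke_0,e_0\rangle$, $y=\sqrt n\langle ke_1,e_0\rangle$ and $f(t,k)=F(t,x)$. Then $|\nabla f|=|F_t+yF_x|$. Given $x$, the variable $y$ is symmetric and has second moment $1-x^2/n\le1$. The law of $x$ tends to the Gaussian law in total variation. Thus \eqref{gauss} gives
\[
\mu(\operatorname{supp}f)\to\pi,\qquad\limsup_n\nor{\nabla f}_2/\nor f_2<1 .
\]
Choosing $r$ slightly larger than $\pi/2$, and then $n$ large, we obtain \eqref{FK}. Theorem \ref{compare} is proved.

\subsection{What remains open}
For general weights, we have not determined the best universal constant outside the cases of Theorems \ref{main} and \ref{compare}. We do not know whether \eqref{sharp} holds without unimodularity. Sharp constants on compact spaces, and the discrete setting of \cite{DT}, are not treated here.

There is a related isoperimetric question. Let $C_*$ be the least constant such that $\mu(E)\le\Gamma(r)$ implies $\mu(E)\le C_*rP(E)$ on all the spaces of Theorem \ref{main}. The line gives $C_*\ge1$, and \cite{DT} gives $C_*\le2$. If $\rho=\rho_E\ge r/2$, then \eqref{iso1} and Lemma \ref{monotone} yield $(4\rho^2-r^2)/(4\rho)\le r$. Therefore
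\[
1\le C_*\le\frac{1+\sqrt2}2 .
\]
We do not know whether $C_*=1$.

\appendix
\section{Proofs of Lemma \ref{monotone} and Theorem \ref{iso}}

Here $M$ is non-compact and $G$ is unimodular.

\subsection{}\emph{For $r,s>0$ we have $\Gamma(r+s)\ge(1+s/r)\Gamma(r)$.}

Let $\gamma:[-s,L+s]\to M$ be a unit speed minimizing geodesic. For $z\in G$, the set $I_z=\{t\in[0,L]:d(o,z\cdot\gamma(t))<r\}$ has length $|I_z|\le2r$. If it is non-empty, then $I_z+[-s,s]$ has length at least $|I_z|+2s\ge(1+s/r)|I_z|$. On this larger set, $d(o,z\cdot\gamma(t))<r+s$. Integration in $z$ gives $(L+2s)\Gamma(r+s)\ge(1+s/r)L\,\Gamma(r)$, and we let $L\to\infty$. This is Lemma \ref{monotone}.

\subsection{}\emph{Inequality \eqref{iso1} holds.}

Write $v=\mu(E)$, $P=P(E)$ and $g(x)=\int_G1_E(y)1_E(yx)\,dy$. By \eqref{translate} and the definition of the perimeter,
\begin{equation}\label{cov}
2(v-g(x))=\nor{\tau_x1_E-1_E}_1\le|x|P .
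\end{equation}
Also $\int_Gg\,dx=v^2$. As $\nu(G)=\infty$, this forces $P>0$. With $\rho=v/P$ we have $g(x)\ge\frac P2(2\rho-|x|)_+$. Hence $v^2\ge\frac P2\int_0^{2\rho}\Gamma(t)\,dt$, which is \eqref{iso1}.

\subsection{}\label{auto}\emph{If $u:\R\to[0,1]$ has integral $2$ and total variation at most $2$, then}
\[
\int_\R u(s)u(s+1)\,ds\le\frac{28}{27}.
\]

Put $u_j=u(s+j)$, $S(s)=\sum_{j\in\mathbb Z}u_j$ and $H(s)=\sum_ju_ju_{j+1}$. We have
\[
H\le\Big(\sum_{j\text{ even}}u_j\Big)\Big(\sum_{j\text{ odd}}u_j\Big)\le\frac{S^2}4 .
\]
If $S>2$, lower one term and delete all the later ones, so that the sum becomes $2$. Since $u\le1$, this reduces $H$ by at most $S-2$, and so $H\le S-1$. In both cases,
\[
H\le S-1+\tfrac14(2-S)_+^2 .
\]
The function $S$ on $\R/\mathbb Z$ has mean $2$ and total variation at most $2$, so its essential oscillation is at most $1$. Thus $2-m\le S\le3-m$ almost everywhere, for some $m\in[0,1]$. Bounding the convex function $(2-S)_+^2$ by its chord on this interval, we get $\int_0^1(2-S)_+^2ds\le m^2(1-m)\le\frac4{27}$. Hence $\int_0^1H\,ds\le1+\frac1{27}$.

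\subsection{}\emph{Inequality \eqref{iso2} holds.}

Let $M$ be cylindrical and put $e(t)=\int1_E\,d\nu_t$. Applying \eqref{cov} to $z_s$ gives $\int|e(t+s)-e(t)|\,dt\le|s|P$. So $e$ has essential variation at most $P$, and since it is integrable, $e\le P/2$. Therefore \ref{auto} applies to $u(s)=2e(\rho s)/P$, and
\[
\int_{G_\rho}g\,d\nu_\rho=\int_\R e(t)e(t+\rho)\,dt\le\frac{28}{27}\cdot\frac{Pv}4 .
\]
On the other hand, multiplication by $z_{\rho-t}$ shows that $\beta(2\rho-t,\rho)\ge\beta(\rho,t)$ for $0\le t\le\rho$. Hence
\[
\int_{G_\rho}g\,d\nu_\rho\ge\frac P2\int_{G_\rho}(2\rho-|x|)_+d\nu_\rho=\frac P2\int_0^\rho\beta(2\rho-t,\rho)\,dt\ge\frac P4\Gamma(\rho),
\]
by \eqref{slices}. Comparing the two bounds gives \eqref{iso2}.

\begin{thebibliography}{CCR}

\bibitem[CCR]{CCR} P. Ciatti, M. G. Cowling and F. Ricci, \emph{Hardy and uncertainty inequalities on stratified Lie groups}, Adv. Math. 277 (2015); arXiv:1308.2373.

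\bibitem[CRS]{CRS} P. Ciatti, F. Ricci and M. Sundari, \emph{Heisenberg--Pauli--Weyl uncertainty inequalities and polynomial volume growth}, Adv. Math. 215 (2007), 616--625.

\bibitem[CS]{CS} T. Coulhon and L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem[DT]{DT} G. M. Dall'Ara and D. Trevisan, \emph{Uncertainty inequalities on groups and homogeneous spaces via isoperimetric inequalities}, J. Geom. Anal. 25 (2015); arXiv:1308.1069.

\bibitem[FS]{FS} G. B. Folland and A. Sitaram, \emph{The uncertainty principle: a mathematical survey}, J. Fourier Anal. Appl. 3 (1997), 207--238.

\bibitem[G]{G} M. Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem[JTZ]{JTZ} Y. Jing, C.-M. Tran and R. Zhang, \emph{A nonabelian Brunn--Minkowski inequality}, Geom. Funct. Anal. 33 (2023); arXiv:2101.07782.

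\bibitem[Ke]{K} J. H. B. Kemperman, \emph{On products of sets in a locally compact group}, Fund. Math. 56 (1964), 51--68.

\bibitem[Kr]{Kr} A. Krist\'aly, \emph{Sharp uncertainty principles on Riemannian manifolds: the influence of curvature}, J. Math. Pures Appl. 119 (2018), 326--346.

\bibitem[LX]{LX} R. Li and Q. Xia, \emph{Sharp $L^p$-uncertainty principles on Finsler measure spaces}, arXiv:2607.11227.

\bibitem[MM]{MM} J. Mart\'in and M. Milman, \emph{Isoperimetric weights and generalized uncertainty inequalities in metric measure spaces}, J. Funct. Anal. 270 (2016), 3307--3343.

\bibitem[Ma]{Ma} A. Martini, \emph{Generalized uncertainty inequalities}, Math. Z. 265 (2010), 831--848.

\bibitem[OST]{OST} K. A. Okoudjou, L. Saloff-Coste and A. Teplyaev, \emph{Weak uncertainty principle for fractals, graphs and metric measure spaces}, Trans. Amer. Math. Soc. 360 (2008), 3857--3873.

\bibitem[ORS]{ORS} T. Ozawa, M. Ruzhansky and D. Suragan, \emph{$L^p$-Caffarelli--Kohn--Nirenberg type inequalities on homogeneous groups}, arXiv:1605.02520.

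\bibitem[PS]{PS} C. Pittet and B. Stankov, \emph{Coulhon Saloff-Coste isoperimetric inequalities for finitely generated groups}, arXiv:2211.03227.

\bibitem[PRS]{PRS} D. Prandi, L. Rizzi and M. Seri, \emph{A sub-Riemannian Santal\'o formula with applications to isoperimetric inequalities and first Dirichlet eigenvalue of hypoelliptic operators}, arXiv:1509.05415.

\bibitem[SS]{SS} F. Schlenk and P. Sicbaldi, \emph{Bifurcating extremal domains for the first eigenvalue of the Laplacian}, Adv. Math. 229 (2012), 602--632.

\end{thebibliography}

\end{document}
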